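\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\lsp}{\operatorname{span}}
\newcommand{\Per}{\operatorname{Per}}

\title[KMS states and a maximum principle]
{KMS states on the $C^*$-algebra of a higher-rank graph and a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An Huef, Laca, Raeburn and Sims proved that the KMS states on the $C^*$-algebra of a
strongly connected finite $k$-graph correspond to the states on the $C^*$-algebra of its
periodicity group. We give a short, self-contained proof. Existence comes from a
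fixed-point theorem. Uniqueness comes from a maximum principle for a function on pairs of
paths that takes only finitely many values. The proof uses no measure theory, no groupoids
and no Perron--Frobenius theorem.
\end{abstract}

\maketitle

\section{Introduction}

Kumjian and Pask \cite{KP} introduced $k$-graphs and their $C^*$-algebras as a
generalisation of directed graphs and Cuntz--Krieger algebras. The algebra $C^*(\Lambda)$
of a $k$-graph $\Lambda$ carries a gauge action of $\TT^k$, and one can ask for the
equilibrium (KMS) states of its one-parameter subgroups. For Cuntz algebras and simple
Cuntz--Krieger algebras there is exactly one such state \cite{OP,EFW}. In higher rank,
periodicity of the infinite paths can produce many more.

For strongly connected finite $k$-graphs, the question was settled by an Huef, Laca,
Raeburn and Sims \cite{HLRS}. The periods of the infinite-path space form a subgroup
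$\Per\Lambda$ of $\ZZ^k$, and this group is represented by central unitaries $U_g$ in
$C^*(\Lambda)$. Their Theorem~7.1 says that restriction to these unitaries identifies the
KMS$_1$ states for the preferred dynamics with the states of $C^*(\Per\Lambda)$. Their
proof builds a measure on the infinite-path space and then shows, by a decay estimate,
that almost no path has a period outside $\Per\Lambda$. The theorem has since been
recovered and extended using Neshveyev's description of KMS states on groupoid algebras
\cite{N,C,FGLP}, and using Cartan subalgebras \cite{LY}.

Here we give a more elementary proof. The idea is to divide the values
$\psi(s_\mu s_\nu^*)$ of a functional satisfying the KMS condition by the values
$\phi_1(s_\nu s_\nu^*)$ of one fixed KMS state. When $g=d(\mu)-d(\nu)$ is held fixed, the
KMS condition shows that this ratio takes finitely many values. The Cuntz--Krieger
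relation shows that its value at $(\mu,\nu)$ is an average of its values at the extensions
$(\mu\lambda,\nu\lambda)$. So a value of largest modulus persists under every extension.
If that value is nonzero, then $g$ is a period and the value is $\psi(U_g)$. Applied to
the difference of two KMS states, this is the whole uniqueness proof.

\medskip

After fixing notation in Section~\ref{sec:background}, we construct the unitaries $U_g$ in
Section~\ref{sec:per}, and state the theorem in Section~\ref{sec:main}. In
Section~\ref{sec:existence} we obtain $\phi_1$ as a common eigenvector of a family of
transfer operators. Section~\ref{sec:max} contains the maximum principle and the proof of
the theorem. In Section~\ref{sec:consequences} we deduce the formula for a general KMS
state, and in Section~\ref{sec:comparison} we compare the argument with earlier ones and
record what it borrows. Apart from standard functional analysis, we assume only the basic
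facts recalled in Section~\ref{sec:background}. No result of \cite{HLRS} is used.

\section{Background}\label{sec:background}

\subsection{Higher-rank graphs and their infinite paths}

Let $k\ge1$. A \emph{$k$-graph} is a countable category $\Lambda$ with a functor
$d:\Lambda\to\NN^k$ such that each $\lambda$ of degree $m+n$ factors in exactly one way as
$\mu\nu$ with $d(\mu)=m$ and $d(\nu)=n$. We put $\Lambda^n=d^{-1}(n)$, call $\Lambda^0$
the set of vertices, and write $r,s:\Lambda\to\Lambda^0$ for range and source. For
vertices $u,v$, the set $u\Lambda^n v$ consists of the paths of degree $n$ with range $u$
and source $v$; the sets $u\Lambda^n$, $\Lambda^n v$, $u\Lambda$ and $u\Lambda v$ are
defined likewise.

Throughout, $\Lambda$ is \emph{finite} (every $\Lambda^n$ is finite) and \emph{strongly
connected} (every $u\Lambda v$ is nonempty). As in \cite{HLRS}, it is part of our
conventions that $\Lambda^{e_i}\ne\emptyset$ for each generator $e_i$ of $\NN^k$. It
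follows that
\begin{equation}\label{eq:nosinks}
v\Lambda^n\ne\emptyset\quad\text{and}\quad\Lambda^n v\ne\emptyset
\qquad\text{for all $v\in\Lambda^0$ and $n\in\NN^k$.}
\end{equation}
Indeed, strong connectivity lets us join edges of the various degrees $e_i$ into a path in
$v\Lambda v$ of degree at least $n$, and we take its first and last segments of degree $n$.

An \emph{infinite path} $y$ is a degree-preserving functor into $\Lambda$ from the
$k$-graph of pairs $m\le n$ in $\NN^k$; it is determined by its initial segments $y(0,n)$.
We write $\Lambda^\infty$ for the set of infinite paths, and $Z(v)$ for the set of those
whose range $r(y)=y(0,0)$ is $v$. The shifts, given by $\sigma^l(y)(m,n)=y(l+m,l+n)$,
satisfy $\sigma^m\sigma^n=\sigma^{m+n}$. Each $Z(v)$ is nonempty, and for
$y\in Z(s(\lambda))$ there is exactly one infinite path $\lambda y$ that begins with
$\lambda$ and satisfies $\sigma^{d(\lambda)}(\lambda y)=y$; see \cite[\S2]{KP}.
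By~\eqref{eq:nosinks}, every $\sigma^n$ is surjective.

\subsection{The $C^*$-algebra}

The algebra $C^*(\Lambda)$ is universal for partial isometries
$\{s_\lambda:\lambda\in\Lambda\}$ such that the $p_v:=s_v$ for $v\in\Lambda^0$ are mutually
orthogonal projections, $s_\mu s_\nu=s_{\mu\nu}$ for composable $\mu,\nu$, and
\[
s_\lambda^*s_\lambda=p_{s(\lambda)},\qquad
p_v=\sum_{\lambda\in v\Lambda^n}s_\lambda s_\lambda^*\quad(n\in\NN^k).
\]
It has identity $\sum_v p_v$, and the relations give
\begin{align}
s_\zeta^*s_\eta&=\delta_{\eta,\zeta}\,p_{s(\eta)}
  &&\text{if $d(\eta)=d(\zeta)$,}\label{eq:orth}\\
s_\mu s_\nu^*&=\sum_{\lambda\in s(\nu)\Lambda^l}s_{\mu\lambda}s_{\nu\lambda}^*
  &&\text{if $s(\mu)=s(\nu)$ and $l\in\NN^k$.}\label{eq:expand}
\end{align}
For $g\in\ZZ^k$, let
\[
P_g=\{(\mu,\nu):s(\mu)=s(\nu),\ d(\mu)-d(\nu)=g\},\qquad
B_g=\lsp\{s_\mu s_\nu^*:(\mu,\nu)\in P_g\}.
\]
We do not take the closure. Then $B_gB_h\subseteq B_{g+h}$, $B_g^*=B_{-g}$, and
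$\sum_gB_g$ is dense in $C^*(\Lambda)$ \cite[\S3]{KP}. The gauge action $\gamma$ of
$\TT^k$ satisfies $\gamma_z(a)=z^ga$ for $a\in B_g$, in multi-index notation.

Let $H=\ell^2(\Lambda^\infty)$, with basis $\{h_y\}$. The \emph{infinite-path
representation} $\pi$ of $C^*(\Lambda)$ on $H$ sends $s_\lambda$ to the nonzero operator
$S_\lambda$ with $S_\lambda h_y=h_{\lambda y}$ for $y\in Z(s(\lambda))$ and
$S_\lambda h_y=0$ otherwise \cite[proof of Proposition~2.11]{KP}. Thus
\begin{equation}\label{eq:cycline}
S_\mu=S_\nu\iff s(\mu)=s(\nu)\text{ and }\mu y=\nu y\text{ for all }y\in Z(s(\nu)).
\end{equation}

\subsection{The Schauder--Tychonoff theorem}

We use this theorem in the following form: a continuous map from a nonempty compact convex
subset of a Hausdorff locally convex space into itself has a fixed point
\cite[Theorem~V.10.5]{DS}.

\section{Periodicity and the central unitaries}\label{sec:per}

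The \emph{periodicity group} of $\Lambda$ is
\[
\Per\Lambda=\{m-n:m,n\in\NN^k\text{ and }\sigma^m=\sigma^n\text{ on }\Lambda^\infty\}.
\]
The results of this section are known \cite{DY,CKSS,HLRS}. The proof of the first lemma
follows \cite[\S5]{HLRS}, and is included for completeness.

\begin{lem}\label{lem:per}
The set $\Per\Lambda$ is a subgroup of $\ZZ^k$, and the following hold.
\begin{enumerate}
\item\label{it:theta} Suppose that $m,n\in\NN^k$ and $m-n\in\Per\Lambda$. For each
$\mu\in\Lambda^m$, exactly one path $\theta_{m,n}(\mu)\in\Lambda^n$ satisfies
$S_\mu=S_{\theta_{m,n}(\mu)}$. The map $\theta_{m,n}$ is a bijection.
\item\label{it:period} If $S_\mu=S_\nu$, then $d(\mu)-d(\nu)\in\Per\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
The set $\Per\Lambda$ contains $0$ and is symmetric. It is closed under addition because
$\sigma^m=\sigma^n$ and $\sigma^l=\sigma^q$ imply $\sigma^{m+l}=\sigma^{n+q}$.

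(\ref{it:theta}) Write $m-n=l-q$ with $\sigma^l=\sigma^q$. Then
$\sigma^m\sigma^q=\sigma^n\sigma^l=\sigma^n\sigma^q$, and so $\sigma^m=\sigma^n$ by
surjectivity of $\sigma^q$. Choose $\eta\in\Lambda^nr(\mu)$, and factor $\eta\mu=\zeta\nu$
with $d(\zeta)=m$ and $d(\nu)=n$. For $y\in Z(s(\mu))$ we have
\[
\mu y=\sigma^n(\eta\mu y)=\sigma^m(\zeta\nu y)=\nu y,
\]
so $S_\mu=S_\nu$. The $S_\nu$ for $\nu\in\Lambda^n$ are nonzero with orthogonal ranges, so
$\nu$ is unique. By symmetry, $\theta_{n,m}$ is inverse to $\theta_{m,n}$.

(\ref{it:period}) Given $y\in\Lambda^\infty$, choose $\lambda\in s(\nu)\Lambda r(y)$.
Applying $\sigma^{d(\mu)+d(\nu)+d(\lambda)}$ to both sides of $\mu\lambda y=\nu\lambda y$
gives $\sigma^{d(\nu)}(y)=\sigma^{d(\mu)}(y)$.
\end{proof}

\begin{prop}\label{prp:U}
For each $g\in\Per\Lambda$ there is exactly one $U_g\in B_g$ with $\pi(U_g)=1$. Whenever
$m,n\in\NN^k$ and $m-n=g$, we have
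\begin{equation}\label{eq:U}
U_g=\sum_{\mu\in\Lambda^m}s_\mu s_{\theta_{m,n}(\mu)}^*.
\end{equation}
The map $g\mapsto U_g$ is a unitary representation of $\Per\Lambda$ in the centre of
$C^*(\Lambda)$. If $S_\mu=S_\nu$, then $s_\mu=U_{d(\mu)-d(\nu)}s_\nu$.
\end{prop}

Although $\pi$ need not be faithful, the next lemma lets us check all these identities
in~$\Bb(H)$.

\begin{lem}\label{lem:inj}
For every $g\in\ZZ^k$, the representation $\pi$ is injective on $B_g$.
\end{lem}

\begin{proof}
By~\eqref{eq:expand}, any $a\in B_g$ can be written as $\sum c_{\mu,\nu}s_\mu s_\nu^*$,
summed over the $(\mu,\nu)\in P_g$ for which $d(\mu)$ equals one sufficiently large $m$.
By~\eqref{eq:orth}, $S_\mu^*\pi(a)S_\nu=c_{\mu,\nu}S_{s(\mu)}$. So $\pi(a)=0$ forces every
$c_{\mu,\nu}$ to vanish.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:U}]
The right side of~\eqref{eq:U} belongs to $B_g$, and $\pi$ maps it to
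$\sum_{\mu\in\Lambda^m}S_\mu S_\mu^*=1$. Lemma~\ref{lem:inj} shows that no other element of
$B_g$ has this image. Now consider the equations
\[
U_0=1,\quad U_gU_h=U_{g+h},\quad U_g^*=U_{-g},\quad U_ga=aU_g,\quad
s_\mu=U_{d(\mu)-d(\nu)}s_\nu,
\]
where $g,h\in\Per\Lambda$, the element $a$ belongs to some $B_l$, and $S_\mu=S_\nu$. In each
equation, the two sides lie in the same one of the spaces $B_j$ and have the same image
under $\pi$. So they are equal by Lemma~\ref{lem:inj}.
\end{proof}

We write $\pi_U:C^*(\Per\Lambda)\to C^*(\Lambda)$ for the unital homomorphism induced by $U$.

\section{The statement of the theorem}\label{sec:main}

Let $A_i$ be the matrix with entries $A_i(u,v)=|u\Lambda^{e_i}v|$, and let $\rho_i$ be its
spectral radius. By~\eqref{eq:nosinks}, $A_i$ is not nilpotent, so $\rho_i>0$. Put
$\rho=(\rho_1,\dots,\rho_k)$. The \emph{preferred dynamics} on $C^*(\Lambda)$ is
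$\alpha_t=\gamma_{\rho^{it}}$.

Each $a\in B_g$ is analytic for $\alpha$, and continuing $t\mapsto\alpha_t(a)$ to
$t=\sqrt{-1}$ gives $\rho^{-g}a$. So a state $\phi$ is a KMS$_1$ state \cite[\S5.3.1]{BR}
exactly when $\phi(ab)=\rho^{-g}\phi(ba)$ for all $g\in\ZZ^k$, $a\in B_g$ and
$b\in C^*(\Lambda)$. It is enough to require
\begin{equation}\label{eq:KMS}
\phi(s_\lambda b)=\rho^{-d(\lambda)}\phi(bs_\lambda)
\qquad\text{for all $\lambda\in\Lambda$ and $b\in C^*(\Lambda)$.}
\end{equation}
Indeed, taking adjoints in~\eqref{eq:KMS} gives
$\phi(s_\lambda^*b)=\rho^{d(\lambda)}\phi(bs_\lambda^*)$, and the two identities together
deal with $a=s_\mu s_\nu^*$. In particular, the KMS$_1$ states form a weak* compact convex
set.

\begin{thm}[{\cite[Theorem~7.1]{HLRS}}]\label{thm:main}
Let $\Lambda$ be a strongly connected finite $k$-graph, with preferred dynamics $\alpha$.
The map $\phi\mapsto\phi\circ\pi_U$ is an affine homeomorphism from the set of KMS$_1$
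states of $(C^*(\Lambda),\alpha)$ onto the state space of $C^*(\Per\Lambda)$.
\end{thm}

The proof has two ingredients. Proposition~\ref{prp:exists} supplies a KMS$_1$ state that
takes the value $1$ on every $U_g$, and surjectivity follows by moving this state with the
gauge action. Proposition~\ref{prp:max} gives injectivity. We will apply it to the
difference of two states, so we call any bounded linear functional
satisfying~\eqref{eq:KMS} a \emph{KMS functional}. By~\eqref{eq:orth}, such a functional
$\psi$ satisfies
\begin{equation}\label{eq:strip}
\psi(s_\eta b s_\zeta^*)=\delta_{\eta,\zeta}\,\rho^{-d(\eta)}\psi(b\,p_{s(\eta)})
\qquad\text{whenever $d(\eta)=d(\zeta)$ and $b\in C^*(\Lambda)$.}
\end{equation}

\section{A KMS state from a fixed point}\label{sec:existence}

\begin{prop}\label{prp:exists}
There is a KMS$_1$ state $\phi_1$ of $(C^*(\Lambda),\alpha)$ such that $\phi_1(U_g)=1$ for
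all $g\in\Per\Lambda$, and $x_v:=\phi_1(p_v)>0$ for all $v\in\Lambda^0$.
\end{prop}

The fixed-point argument will give~\eqref{eq:KMS} with an unspecified vector in place of
$\rho$. The following lemma identifies that vector.

\begin{lem}\label{lem:rho}
Suppose that $\kappa\in(0,\infty)^k$, and that $\phi$ is a state of $C^*(\Lambda)$ with
$\phi(s_\lambda b)=\kappa^{-d(\lambda)}\phi(bs_\lambda)$ for all $\lambda$ and $b$. Then
$\phi(p_v)>0$ for all $v$, and $\kappa=\rho$.
\end{lem}

\begin{proof}
Put $x_v=\phi(p_v)$. For $v\in\Lambda^0$ and $n\in\NN^k$,
\[
x_v=\sum_{\lambda\in v\Lambda^n}\phi(s_\lambda s_\lambda^*)
   =\kappa^{-n}\sum_{\lambda\in v\Lambda^n}x_{s(\lambda)}.
\]
Some $x_u$ is positive and $v\Lambda u\neq\emptyset$, so $x_v>0$. Taking $n=e_i$ gives
$A_ix=\kappa_ix$. If $D$ is the diagonal matrix with entries $x_v$, then $D^{-1}A_iD$ is a
non-negative matrix whose rows all sum to $\kappa_i$. So $\kappa_i$ is both an eigenvalue of
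this matrix and its operator norm on $\ell^\infty(\Lambda^0)$. Hence $\kappa_i=\rho_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:exists}]
For $n\in\NN^k$, define a positive linear map $L_n$ on $\Bb(H)$ by
\[
L_n(T)=\sum_{\lambda\in\Lambda^n}S_\lambda^*TS_\lambda.
\]
Unique factorisation gives $L_mL_n=L_{m+n}$, and~\eqref{eq:nosinks} gives
$L_n(1)=\sum_v|\Lambda^nv|\,S_v\ge1$.

We choose $\kappa_1,\dots,\kappa_k\ge1$ in turn so that each of the weak* compact convex sets
\[
K_i=\{f: f\text{ is a state of }\Bb(H)\text{ and }f\circ L_{e_j}=\kappa_jf
\text{ for all }j\le i\}
\]
is nonempty. The set $K_0$ is the whole state space. Suppose that $K_{i-1}\neq\emptyset$.
The map
\[
f\longmapsto \frac{f\circ L_{e_i}}{f(L_{e_i}(1))}
\]
is weak* continuous, and it carries $K_{i-1}$ into itself because the $L_{e_j}$ commute. By
the Schauder--Tychonoff theorem it has a fixed point $f$, and we take
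$\kappa_i=f(L_{e_i}(1))$. Then $f\in K_i$.

Now fix $f\in K_k$. Then $f\circ L_n=\kappa^nf$ for all $n\neq0$. This also holds for $n=0$,
because $\kappa_1f\circ L_0=f\circ L_{e_1}\circ L_0=f\circ L_{e_1}=\kappa_1f$. For
$\lambda\in\Lambda$ and $T\in\Bb(H)$, equation~\eqref{eq:orth} gives
\[
L_{d(\lambda)}(S_\lambda T)=S_{s(\lambda)}TS_\lambda=L_0(TS_\lambda).
\]
Applying $f$ yields $\kappa^{d(\lambda)}f(S_\lambda T)=f(TS_\lambda)$. So
Lemma~\ref{lem:rho} applies to $\phi_1:=f\circ\pi$, and shows that $\phi_1$
satisfies~\eqref{eq:KMS} and is positive on every $p_v$. Finally, $\phi_1(U_g)=f(1)=1$.
\end{proof}

\section{The maximum principle}\label{sec:max}

Fix $\phi_1$ and $x$ as in Proposition~\ref{prp:exists}. For $\nu\in\Lambda$, put
\[
w(\nu):=\phi_1(s_\nu s_\nu^*)=\rho^{-d(\nu)}x_{s(\nu)}>0.
\]

\begin{prop}\label{prp:max}
Let $\psi$ be a KMS functional and let $g\in\ZZ^k$. If $\psi$ does not vanish on $B_g$,
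then $g\in\Per\Lambda$ and $\psi(U_g)\neq0$.
\end{prop}

\begin{proof}
Define a function $F$ on $P_g$ by
\[
F(\mu,\nu)=\frac{\psi(s_\mu s_\nu^*)}{w(\nu)}.
\]
Suppose that $(\mu,\nu)\in P_g$ factors as $(\eta\mu',\zeta\nu')$ with $d(\eta)=d(\zeta)$.
Since $w(\nu)=\rho^{-d(\zeta)}w(\nu')$, equation~\eqref{eq:strip} with
$b=s_{\mu'}s_{\nu'}^*$ gives
\begin{equation}\label{eq:cancel}
F(\eta\mu',\zeta\nu')=\delta_{\eta,\zeta}\,F(\mu',\nu').
\end{equation}
Taking $d(\eta)$ to be the coordinatewise minimum $d(\mu)\wedge d(\nu)$ puts $(\mu',\nu')$
in the finite set $\Lambda^{g\vee0}\times\Lambda^{(-g)\vee0}$. So $F$ takes only finitely
many values. Fix $(\mu,\nu)\in P_g$ at which $|F|$ is largest, and let $c=F(\mu,\nu)$. By
hypothesis, $c\ne0$.

For $l\in\NN^k$, equation~\eqref{eq:expand} gives
\[
c=\sum_{\lambda\in s(\nu)\Lambda^l}\frac{w(\nu\lambda)}{w(\nu)}\,F(\mu\lambda,\nu\lambda)
\qquad\text{and}\qquad
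\sum_{\lambda\in s(\nu)\Lambda^l}\frac{w(\nu\lambda)}{w(\nu)}=1.
\]
The weights are strictly positive, and $c$ is an extreme point of the disc
$\{z:|z|\le|c|\}$, which contains every value of $F$. Therefore
\begin{equation}\label{eq:constant}
F(\mu\lambda,\nu\lambda)=c\qquad\text{for all $\lambda\in s(\nu)\Lambda$.}
\end{equation}

Take $y\in Z(s(\nu))$ and $l\in\NN^k$, and let $\lambda=y(0,l)$. Both $\mu\lambda$ and
$\nu\lambda$ have degree at least $l$, and $F(\mu\lambda,\nu\lambda)\ne0$. So
by~\eqref{eq:cancel} their initial segments of degree $l$ agree; that is,
$(\mu y)(0,l)=(\nu y)(0,l)$. Since $l$ and $y$ were arbitrary, \eqref{eq:cycline} gives
$S_\mu=S_\nu$. Hence $g\in\Per\Lambda$ by Lemma~\ref{lem:per}(\ref{it:period}), and
$s_\mu=U_gs_\nu$ by Proposition~\ref{prp:U}.

Finally, given $v\in\Lambda^0$, choose $\lambda\in s(\nu)\Lambda v$.
Using~\eqref{eq:constant}, then the centrality of $U_g$, and then~\eqref{eq:strip}, we get
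\[
c\,\rho^{-d(\nu\lambda)}x_v=\psi(s_{\mu\lambda}s_{\nu\lambda}^*)
=\psi(s_{\nu\lambda}U_gs_{\nu\lambda}^*)=\rho^{-d(\nu\lambda)}\psi(U_gp_v).
\]
So $\psi(U_gp_v)=c\,x_v$. Summing over $v$ gives $\psi(U_g)=c\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $\phi\mapsto\phi\circ\pi_U$ is affine and weak* continuous.

Suppose that KMS$_1$ states $\phi$ and $\phi'$ have the same image. Then $\phi-\phi'$ is a
KMS functional that vanishes at every $U_g$. By Proposition~\ref{prp:max} it vanishes on
$B_g$ for every $g\in\ZZ^k$, and so $\phi=\phi'$.

The pure states of $C^*(\Per\Lambda)$ are given by the characters of $\Per\Lambda$. Each
such character extends to $\ZZ^k$, and so has the form $g\mapsto z^g$ for some $z\in\TT^k$.
The state $\phi_1\circ\gamma_z$ satisfies~\eqref{eq:KMS}, because $\gamma_z$ multiplies each
$s_\lambda$ by a scalar, and $\phi_1(\gamma_z(U_g))=z^g$. Thus the image of our map is a
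compact convex set containing every pure state. By the Krein--Milman theorem it is the
whole state space. A continuous bijection between compact Hausdorff spaces is a
homeomorphism, so the proof is complete.
\end{proof}

\section{Consequences}\label{sec:consequences}

Proposition~\ref{prp:max} also yields the formula of \cite[Theorem~9.1]{HLRS}, and hence the
inverse of the map in Theorem~\ref{thm:main}. By the proof of Lemma~\ref{lem:rho}, the
vector $x$ is a positive common eigenvector of the $A_i$ whose entries sum to $1$; it is
the vector denoted $x^\Lambda$ in \cite{HLRS}.

\begin{cor}
Let $\phi$ be a KMS$_1$ state of $(C^*(\Lambda),\alpha)$, and let $(\mu,\nu)\in P_g$. Then
\[
\phi(s_\mu s_\nu^*)=
\begin{cases}
\rho^{-d(\mu)}x_{s(\mu)}\,\phi(U_g)
  &\text{if $g\in\Per\Lambda$ and $\nu=\theta_{d(\mu),d(\nu)}(\mu)$,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{cor}

\begin{proof}
If $g\notin\Per\Lambda$, this is immediate from Proposition~\ref{prp:max}. Suppose that
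$g\in\Per\Lambda$. Since $U_g$ is central, $b\mapsto\phi(U_gb)-\phi(U_g)\phi_1(b)$ is a KMS
functional. It vanishes at $U_0=1$, and hence on $B_0$. Let
$\tau=\theta_{d(\mu),d(\nu)}(\mu)$, so that $s_\mu=U_gs_\tau$. Then~\eqref{eq:strip} gives
\[
\phi(s_\mu s_\nu^*)=\phi(U_gs_\tau s_\nu^*)=\phi(U_g)\phi_1(s_\tau s_\nu^*)
=\delta_{\tau,\nu}\,\phi(U_g)\,w(\tau).
\]
Since $s_\mu s_\mu^*=U_gs_\tau s_\tau^*U_g^*=s_\tau s_\tau^*$, we have
$w(\tau)=w(\mu)=\rho^{-d(\mu)}x_{s(\mu)}$.
\end{proof}

\begin{rmk}
Lemma~\ref{lem:rho} also recovers the fact that the preferred dynamics is the only one to
consider \cite[Corollary~4.6]{HLRS}. Let $r\in\RR^k$ and $\beta\in\RR$. A KMS$_\beta$ state
of $C^*(\Lambda)$ for $t\mapsto\gamma_{e^{itr}}$ satisfies the hypothesis of the lemma with
$\kappa_i=e^{\beta r_i}$, and so $\beta r_i=\ln\rho_i$ for every $i$.
\end{rmk}

\section{Comparison with earlier arguments}\label{sec:comparison}

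\subsection*{The original proof}
In \cite{HLRS}, injectivity rests on a Perron--Frobenius theory for commuting matrices
(\S3), the construction of a measure on $\Lambda^\infty$ (Proposition~8.1), a separation
lemma and a geometric decay estimate (Lemmas 8.3 and~8.4), a Cauchy--Schwarz bound
(Lemma~9.3), and an eigenvector computation (Theorem~9.1). Here that work is done by
Proposition~\ref{prp:max}, with the positivity of $x$ from Proposition~\ref{prp:exists}.
For existence, \cite[\S10]{HLRS} integrates vector states against the measure and checks
the KMS condition case by case. Here the KMS condition is the single identity
$L_{d(\lambda)}(S_\lambda T)=L_0(TS_\lambda)$.

\subsection*{Later proofs}
Christensen \cite{C} combines Neshveyev's theorem \cite[Theorem~1.3]{N} with Choquet theory.
He parameterises the extreme KMS states over an extreme quasi-invariant measure by the dual
of the almost-everywhere isotropy group, and he treats all finite $k$-graphs without
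sources. Farsi, Gillaspy, Larsen and Packer \cite{FGLP} apply his result to generalised
gauge actions. On this route one must also find the quasi-invariant measures and identify
their isotropy with $\Per\Lambda$. Li and Yang \cite{LY} treat self-similar $k$-graphs,
using a Cartan subalgebra and the Perron--Frobenius theory of \cite{HLRS}. These papers
cover more than Theorem~\ref{thm:main}, and we make no claim to their generality.

\subsection*{Borrowed ideas}
The use of the infinite-path representation to produce $\phi_1$, and the passage from
$\phi_1$ to surjectivity by gauge automorphisms and the Krein--Milman theorem, come from
\cite{HLRS}. The bijections $\theta_{m,n}$ and the central unitaries go back to Davidson
and Yang \cite{DY,DY2}, who also verify identities by computing in a representation. The
pairs in~\eqref{eq:cycline} are the cycline pairs of \cite{BNR}. Lemma~\ref{lem:inj} is the
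usual coefficient argument behind graded uniqueness theorems; compare \cite{ACHR}.

The existence of a common eigenfunctional for commuting positive operators is a classical
result of Krein; see \cite{KR}. The fixed-point argument for it is the one familiar from
Ruelle's theorem \cite{Bowen}. Transfer operators are a standard source of KMS states; see
\cite{PWY}, and \cite{FHKP} for commuting families. Finally, the step leading
to~\eqref{eq:constant} is the classical maximum principle for harmonic functions of a
Markov chain. As far as we know, what is new is its application to the function $F$ in
Proposition~\ref{prp:max}, and the resulting proof of Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{ACHR} G. Aranda Pino, J. Clark, A. an Huef and I. Raeburn, \emph{Kumjian--Pask
algebras of higher-rank graphs}, Trans. Amer. Math. Soc. \textbf{365} (2013), 3613--3641.

\bibitem{Bowen} R. Bowen, \emph{Equilibrium States and the Ergodic Theory of Anosov
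Diffeomorphisms}, Lecture Notes in Math., vol. 470, Springer, 1975.

\bibitem{BR} O. Bratteli and D.W. Robinson, \emph{Operator Algebras and Quantum Statistical
Mechanics 2}, second ed., Springer, 1997.

\bibitem{BNR} J.H. Brown, G. Nagy and S. Reznikoff, \emph{A generalized Cuntz--Krieger
uniqueness theorem for higher-rank graphs}, J. Funct. Anal. \textbf{266} (2014), 2590--2609.

\bibitem{CKSS} T.M. Carlsen, S. Kang, J. Shotwell and A. Sims, \emph{The primitive ideals of
the Cuntz--Krieger algebra of a row-finite higher-rank graph with no sources}, J. Funct.
Anal. \textbf{266} (2014), 2570--2589.

\bibitem{C} J. Christensen, \emph{Symmetries of the KMS simplex}, Comm. Math. Phys.
\textbf{364} (2018), 357--383.

\bibitem{DY} K.R. Davidson and D. Yang, \emph{Periodicity in rank 2 graph algebras}, Canad.
J. Math. \textbf{61} (2009), 1239--1261.

\bibitem{DY2} K.R. Davidson and D. Yang, \emph{Representations of higher rank graph
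algebras}, New York J. Math. \textbf{15} (2009), 169--198.

\bibitem{DS} N. Dunford and J.T. Schwartz, \emph{Linear Operators, Part I}, Interscience,
1958.

\bibitem{EFW} M. Enomoto, M. Fujii and Y. Watatani, \emph{KMS states for gauge action on
$O_A$}, Math. Japon. \textbf{29} (1984), 607--619.

\bibitem{FGLP} C. Farsi, E. Gillaspy, N.S. Larsen and J.A. Packer, \emph{Generalized gauge
actions on $k$-graph $C^*$-algebras: KMS states and Hausdorff structure}, arXiv:1807.08665.

\bibitem{FHKP} C. Farsi, L. Huang, A. Kumjian and J. Packer, \emph{Cocycles on certain
groupoids associated to $\NN^k$-actions}, arXiv:2010.03036.

\bibitem{HLRS} A. an Huef, M. Laca, I. Raeburn and A. Sims, \emph{KMS states on the
$C^*$-algebra of a higher-rank graph and periodicity in the path space}, J. Funct. Anal.
\textbf{268} (2015), 1840--1875; arXiv:1404.6819.

\bibitem{KR} M.G. Krein and M.A. Rutman, \emph{Linear operators leaving invariant a cone in
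a Banach space}, Uspekhi Mat. Nauk \textbf{3} (1948), no.~1, 3--95.

\bibitem{KP} A. Kumjian and D. Pask, \emph{Higher rank graph $C^*$-algebras}, New York J.
Math. \textbf{6} (2000), 1--20.

\bibitem{LY} H. Li and D. Yang, \emph{KMS states of self-similar $k$-graph $C^*$-algebras},
arXiv:1805.08366.

\bibitem{N} S. Neshveyev, \emph{KMS states on the $C^*$-algebras of non-principal
groupoids}, J. Operator Theory \textbf{70} (2013), 513--530.

\bibitem{OP} D. Olesen and G.K. Pedersen, \emph{Some $C^*$-dynamical systems with a single
KMS state}, Math. Scand. \textbf{42} (1978), 111--118.

\bibitem{PWY} C. Pinzari, Y. Watatani and K. Yonetani, \emph{KMS states, entropy and the
variational principle in full $C^*$-dynamical systems}, Comm. Math. Phys. \textbf{213}
(2000), 331--379.

\end{thebibliography}

\end{document}
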